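\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

\title[Division rings of ordered groups]{The isomorphism question for division rings of ordered groups}
\author{Claude}
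\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a group whose Linnell division ring is a free skew field is itself free. We also show that every orderable polycyclic group, and every orderable fundamental group of a closed hyperbolic manifold, is determined among all countable groups by its division ring. For an arbitrary orderable group, the division ring determines the rational cohomological dimension and the $\ell^2$-Betti numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We fix a subfield $k$ of $\CC$. The groups whose group algebras we consider are countable, and an order on a group is always total and invariant on both sides.

If $G$ is a torsion free polycyclic group then $kG$ is a noetherian domain, so it has a division ring of fractions. For $G=\ZZ^r$ this is the function field of a torus. There are two standard ways to extend the construction.
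\begin{enumerate}
\item If $G$ is ordered, one takes the division ring generated by $kG$ in the ring $k((G))$ of Malcev--Neumann series \cite{Neumann}.
\item If $G$ is arbitrary, one takes the division closure of $kG$ in the algebra of operators affiliated to the von Neumann algebra of $G$ \cite{Linnell}.
\end{enumerate}
We write $\Dscr(G)$ for the second ring. It coincides with the first when $G$ is ordered (see \S\ref{secreminder}). If $G$ is free then $\Dscr(G)$ is the free skew field on a basis of $G$ \cite{Lewin,Linnell}.

The \emph{isomorphism question} asks whether the $k$-algebra $\Dscr(G)$ determines $G$. The group algebra of an ordered group has only trivial units, so it certainly determines the group. After passing to fractions this argument is lost, and isomorphisms need not respect the group at all. Already $\Dscr(\ZZ^r)$ has the whole Cremona group as its group of automorphisms.

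Farkas, Schofield, Snider and Stafford \cite{FSSS} proved that two finitely generated torsion free nilpotent groups with isomorphic division rings are isomorphic. For polycyclic groups in general the answer is negative (compare loc.\ cit., and see \S\ref{seccremona}). For free groups it is classical that the free skew field determines the rank \cite{Schofield}. This does not exclude that it also arises from a group which is not free. Indeed we know of no earlier example of a non-amenable group which is determined by its division ring.

Our first result answers the question for free groups.
\begin{theorem}\label{thfree}
Let $G$ be a group. If $\Dscr(G)$ is isomorphic as a $k$-algebra to the free skew field on $r\le\aleph_0$ generators, then $G$ is free of rank $r$.
\end{theorem}

The second result concerns Poincar\'e duality groups, such as the fundamental groups of closed aspherical manifolds. They need not be orientable. We write $Z(H)$ for the center of $H$. A group is \emph{Hopfian} if its surjective endomorphisms are injective, which holds for all finitely generated residually finite groups.
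\begin{theorem}\label{thpd}
Let $H$ be an orderable group such that $Z(H)$ is finitely generated and $H/Z(H)$ is a Hopfian Poincar\'e duality group. If $G$ is any group such that $\Dscr(G)\cong\Dscr(H)$ as $k$-algebras, then $G\cong H$.
\end{theorem}

\begin{corollary}\label{corexamples}
The conclusion of Theorem \ref{thpd} holds if $H$ is a finite direct product of groups of the following types:
\begin{enumerate}
\item orderable polycyclic groups;
\item orderable fundamental groups of closed hyperbolic manifolds.
\end{enumerate}
\end{corollary}

Finitely generated torsion free nilpotent groups are of the first type. So over $k$ we recover the theorem of \cite{FSSS}, with no assumption on the second group. The second type includes the groups of all closed hyperbolic surfaces \cite{RW}. It also includes the group of some finite cover of every closed hyperbolic $3$-manifold, since these groups virtually embed in right-angled Artin groups \cite{Agol,HW}, which are orderable \cite{DK}.

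For orderable groups in general we obtain the following.
\begin{theorem}\label{thinv}
Assume that $H$ is orderable and that $\Dscr(G)\cong\Dscr(H)$ as $k$-algebras. Then $G$ is orderable, $\cd_\QQ G=\cd_\QQ H$, and $b_i^{(2)}(G)=b_i^{(2)}(H)$ for all $i$.
\end{theorem}

The proofs are homological. We show that $D\otimes D^{\op}$, where $D=\Dscr(G)$, is flat over the diagonal copy of $kG$. Hence the Hochschild homology and cohomology of $D$, which make no reference to $G$, can be computed from $G$. This yields Theorems \ref{thfree} and \ref{thinv}.

To prove Theorem \ref{thpd} we need a map between the groups. Expanding the elements of $H$ as series in $G$ and taking leading exponents gives a homomorphism $\phi:H\to G$. For a birational map between two tori, the determinant of $\phi$ is the residue of the invariant volume form of one torus at a corner of the other. It is often zero, because the two volume forms differ by a rational function. In general the volume forms are replaced by fundamental classes in Hochschild homology, and these can differ only by a \emph{central} element. So if we work over the center, the residue cannot vanish. It follows that $\phi$ has degree $\pm1$ modulo centers. The centers themselves are dealt with in \S\ref{seccentral}.

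\begin{remark}
Several of our tools have precedents. Homological properties of $D\otimes D^{\op}$ serve as invariants of division rings in \cite{Schofield,Stafford,YZ}, and duality for bimodules has recently been applied to skew field extensions in \cite{LT}. The induction in \S\ref{secbimodules} is modeled on the proof of Hughes' uniqueness theorem \cite{DHS,Hughes}. Group homology is a direct summand of the Hochschild homology of the group algebra by \cite{Burghelea}. The description of $\ell^2$-Betti numbers through bimodules follows Connes and Shlyakhtenko \cite{CS}.
\end{remark}

\begin{remark}
The analogue of Theorem \ref{thfree} for von Neumann algebras is false, since $\ZZ^2*\ZZ$ and $\ZZ*\ZZ$ generate isomorphic factors. In \S\ref{seccremona} we show that Theorem \ref{thpd} fails if $H$ merely has an orderable subgroup of index two. We do not settle the isomorphism question for all orderable groups. It remains open, for instance, for right-angled Artin groups.
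\end{remark}

\section{Reminder on Malcev--Neumann series}\label{secreminder}
We refer to \cite{BMR} for ordered groups. The convex subgroups of an ordered group $\Gamma$ form a chain. The convex hull of a subgroup is a subgroup. If $\Gamma\ne1$ is finitely generated then it has a largest proper convex subgroup. This subgroup is normal, and by H\"older's theorem the quotient is free abelian. We will also use that the quotient of an orderable group by its center is orderable \cite[Theorem 2.2.4]{BMR}.

The following facts are due to Neumann \cite{Neumann}. If $S,T\subset\Gamma$ are well-ordered then so is $ST$, and an element of $ST$ has only finitely many factorizations $st$. If moreover $S\subset\Gamma_{>1}$ then the monoid $S^*$ generated by $S$ is well-ordered, and each of its elements lies in only finitely many powers $S^n$.

Let $K$ be a field of characteristic zero and let $A=\bigoplus_{g\in\Gamma}Ku_g$ be a twisted group algebra. Thus $K$ is central, $u_1=1$ and $u_gu_h\in K^\times u_{gh}$. The series $a=\sum a_gu_g$ with well-ordered support form a division ring $\hat A$. For $a\ne0$ we put $v(a)=\min\supp a$. Both $v$ and the \emph{leading term} $a_{v(a)}u_{v(a)}$ are multiplicative in $a$.

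\begin{definition}
A \emph{chart} on a division $K$-algebra $D$ consists of an ordered group $\Gamma$, a twisted group algebra $A$ of $\Gamma$ over $K$, and an identification of $D$ with the division subring of $\hat A$ generated by $A$. The chart is \emph{reduced} if for every $1\ne h\in Z(\Gamma)$ there is a $g\in\Gamma$ such that the scalar $u_gu_hu_g^{-1}u_h^{-1}$ is transcendental over $\QQ$.
\end{definition}

For a subgroup $\Delta\subset\Gamma$ we let $D_\Delta$ be the division subring generated by $K$ and the $u_g$ with $g\in\Delta$. It has a chart with group $\Delta$. The ring $D$ is the union of the $D_\Delta$ with $\Delta$ finitely generated.

Let us recall why $\Dscr(G)$ has charts. A group is \emph{locally indicable} if each non-trivial finitely generated subgroup maps onto $\ZZ$. Ordered groups have this property. Let $E*G$ be a crossed product of a field with such a group, embedded in a division ring which it generates. The embedding is \emph{Hughes-free} if for each finitely generated subgroup of the form $N\rtimes\langle t\rangle$, with $t\neq 1$, the powers of $t$ are linearly independent over the division ring generated by $E*N$. We need two theorems.
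\begin{enumerate}
\item Two Hughes-free embeddings of $E*G$ are isomorphic over $E*G$ \cite{Hughes,DHS}.
\item If $G$ is locally indicable then $\Dscr(G)$ is a division ring and $kG\subset\Dscr(G)$ is Hughes-free \cite{JL}.
\end{enumerate}
The Malcev--Neumann embedding is Hughes-free, as one sees by looking at supports. Hence for \emph{every} order on $G$ we may identify $\Dscr(G)$ with the division subring of $k((G))$ generated by $kG$. This is a chart over $k$ with group $G$.

\begin{lemma}\label{lemorder}
If $H$ is orderable and $\Dscr(G)\cong\Dscr(H)$ as $k$-algebras then $G$ is orderable.
\end{lemma}
\begin{proof}
Since $G\cap k^\times=1$, the group $G$ embeds in $k((H))^\times/k^\times$. The latter is an extension of $H$ by the group $U$ of series with leading term $1$. Order the torsion free abelian group $(k,+)$. Call an element $1+\lambda h+(\text{higher terms})$ of $U$ positive if $\lambda>0$. This defines an order on $U$. It is invariant under conjugation by $k((H))^\times$, because conjugation does not change $\lambda$. So the extension can be ordered lexicographically.
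\end{proof}

\begin{lemma}\label{lemreduced}
Consider a reduced chart with group $\Gamma$, and a subgroup $\Gamma'$ of finite index. If $0\ne y\in\hat A$ and $u_gyu_g^{-1}\in\QQ^\times y$ for all $g\in\Gamma'$, then $y\in K$.
\end{lemma}
\begin{proof}
Let $h\in\supp y$. If $h$ is not central then $ghg^{-1}<h$ for some $g\in\Gamma$. The sequence $g^ihg^{-i}$ is then strictly decreasing and has infinitely many terms in $\supp y$, which is impossible. So $h$ is central and $g\mapsto u_gu_hu_g^{-1}u_h^{-1}$ is a character of $\Gamma$. Its values on $\Gamma'$ are rational, so all its values are algebraic. Hence $h=1$.
\end{proof}

\begin{lemma}\label{lemcenter}
If $G$ is orderable then the center of $\Dscr(G)$ is the fraction field $K$ of $kZ(G)$. Moreover $\Dscr(G)$ has a reduced chart over $K$ with group $G/Z(G)$, in which the $u_g$ are coset representatives.
\end{lemma}
\begin{proof}
Choose orders on $Z(G)$ and on $\Gamma=G/Z(G)$, and order $G$ lexicographically with $Z(G)$ convex. Choose representatives $u_g\in G$ with $u_1=1$ and put $A=\bigoplus Ku_g$. Then $kG\subset A\subset\hat A\subset k((G))$, so we obtain a chart. If $1\ne h\in Z(\Gamma)$ then $u_h$ is not central in $G$. Hence some commutator $u_gu_hu_g^{-1}u_h^{-1}$ is a non-trivial element of $Z(G)$, and such an element is transcendental over $k$. So the chart is reduced, and the center is $K$ by Lemma \ref{lemreduced}.
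\end{proof}

\section{Analysis of supports}\label{secsupports}
In this section and the next we fix a chart on $D$ with group $\Gamma$. We need a measure of complexity for the elements of $D$ which drops when they are cut into pieces.

By a \emph{ball} we mean a coset of a convex subgroup of $\Gamma$. Conjugates of convex subgroups are convex, so left and right cosets give the same notion, and all translates of balls are balls. Balls are convex sets, and two balls which meet are nested. A non-empty intersection of balls is a ball. Thus every non-empty subset lies in a smallest ball. For $a\in\hat A$ and $X\subset\Gamma$ we let $a|_X$ be the part of $a$ supported on $X$.

\begin{lemma}\label{lemrestrict}
If $a\in D$ and $C$ is a convex subgroup then $a|_{Cg}\in D_Cu_g$ for all $g\in \Gamma$.
\end{lemma}
\begin{proof}
Let $E$ be the set of series having this property for all $C$ and $g$. It is an additive group containing $A$, and we must show that it is a division ring. For $a,b\in\hat A$ we have
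\begin{equation}\label{eqrestrict}
(ab)|_{Cg}=\sum_{Cs\in C\backslash\Gamma}a|_{Cs}\cdot b|_{s^{-1}Cg}.
\end{equation}
The map $Cs\mapsto s^{-1}Cg$ reverses the order and both supports are well-ordered, so the sum is finite. If $a,b\in E$ then the two factors lie in $D_Cu_s$ and $u_s^{-1}D_Cu_g$ respectively. Hence $ab\in E$.

Now let $0\ne a\in E$ and $b=a^{-1}$. We may assume $v(a)=1$. If $b\notin E$, choose a ball $Cg$ with $b|_{Cg}\notin D_Cu_g$ for which $v(b|_{Cg})$ is minimal. A coset $Cs\ne C$ which meets $\supp a$ lies above $C$, so $s^{-1}Cg$ lies below $Cg$. By minimality the corresponding term of \eqref{eqrestrict} is in $D_Cu_g$. The same holds for the left hand side, and therefore for $a|_C\cdot b|_{Cg}$. As $a|_C$ is a non-zero element of $D_C$, this is a contradiction.
\end{proof}

Call $S\subset\Gamma$ \emph{tame} if it is well-ordered and the sets $S\cap B$, for $B$ a ball, satisfy the descending chain condition. Call an increasing sequence $(s_n)_{n\ge0}$ \emph{shrinking} if there are balls $B_n$ such that $s_m\in B_n$ exactly when $m\ge n$. This property passes to subsequences.

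A well-ordered set $S$ is tame if and only if it contains no shrinking sequence. Indeed a shrinking sequence gives a strictly descending chain $S\cap B_n$. Conversely, given such a chain, we choose $s_n\in(S\cap B_n)\setminus B_{n+1}$ and pass to an increasing subsequence. In particular subsets and finite unions of tame sets are tame.

\begin{lemma}\label{lemtame}
The support of every element of $D$ is tame.
\end{lemma}
\begin{proof}
We first show that a product $ST$ of tame sets is tame. Assume that $(s_nt_n)$ is shrinking, with balls $B_n$. After passing to a subsequence, $(s_n)$ and $(t_n)$ are weakly increasing. By convexity $s_it_j\in B_n$ whenever $i,j\ge n$.

The smallest balls containing the tails of $(s_n)$ form a descending chain, and their intersections with $S$ stabilize. So for $n\gg0$, every ball containing all $s_i$ with $i>n$ contains $s_n$. The same is true for $(t_n)$. Applying this to the balls $B_{n+1}t_j^{-1}$ we find $s_nt_j\in B_{n+1}$ for all $j>n$. Applying it next to $s_n^{-1}B_{n+1}$ we find $s_nt_n\in B_{n+1}$, a contradiction.

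Next we show that $S^*$ is tame if $S\subset\Gamma_{>1}$ is tame. If not, choose a shrinking sequence $(w_n)$ in $S^*$ with $w_1$ minimal, and write $B_1=w_1C$. Since $1\le w_0<w_1$ and $w_0\notin B_1$, we have $1\notin B_1$. So $w_1$ lies above $C$, and $w_n<w_1^2$ for all $n$. Put
\[
T=\{s\in S\mid s^i<w_1\text{ for all }i\}.
\]
All elements of $T^*$ are smaller than $w_1$, so $T^*$ is tame by minimality. The set $S\setminus T$ is not empty, and its least element $m$ satisfies $m^r>w_1^2$ for some $r$. Hence a factorization of $w_n$ into elements of $S$ has fewer than $r$ factors outside $T$. So the sequence lies in the tame set $\bigcup_{i<r}(T^*S)^iT^*$, again a contradiction.

Since $(1-\epsilon)^{-1}=\sum_i\epsilon^i$ when $v(\epsilon)>1$, it follows that the series with tame support form a division ring. It contains $A$ and hence $D$.
\end{proof}

By well-founded recursion we attach to each non-empty tame set the ordinal
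\[
\hgt S=\sup\{\hgt(S\cap B)+1\mid B\text{ a ball},\ \emptyset\ne S\cap B\ne S\}.
\]
For $0\ne a\in D$ put $\hgt a=\hgt(\supp a)$. This does not change if $a$ is multiplied on either side by a non-zero scalar or by some $u_g$. By construction
\begin{equation}\label{eqheight}
\hgt(a|_B)<\hgt a\qquad\text{if $B$ is a ball and }a|_B\ne0,a.
\end{equation}

\section{Construction of the bimodules $\Mscr(N)$}\label{secbimodules}
Put $D^e=D\otimes_KD^{\op}$. A bimodule will be a $D^e$-module. The map $g\mapsto u_g\otimes u_g^{-1}$ defines a homomorphism from the \emph{untwisted} group algebra $K\Gamma$ to $D^e$. Through this map $\Gamma$ acts by conjugation on every bimodule. The resulting restriction functor has the left adjoint
\[
\Mscr(N)=D^e\otimes_{K\Gamma}N.
\]
We write its elements as sums of terms $a\otimes n\otimes b$, subject to the rule
\begin{equation}\label{eqmove}
au_g\otimes n\otimes b=a\otimes gn\otimes u_gb.
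\end{equation}
For a subgroup $\Delta$ the corresponding functor is denoted by $\Mscr_\Delta$.

Let $\hat N$ be the space of series $\sum n_gu_g$ with $n_g\in N$ and well-ordered support. It is an $\hat A$-bimodule, with $u_gn=(gn)u_g$. The functor $N\mapsto\hat N$ is exact, as one checks coefficient by coefficient.

\begin{lemma}\label{leminjective}
The map $\Mscr(N)\to\hat N$ which sends $a\otimes n\otimes b$ to $anb$ is injective.
\end{lemma}
\begin{proof}
We treat all subgroups $\Delta\subset\Gamma$ simultaneously, always computing heights in $\Gamma$. Let
\[
z=\sum_{j=1}^ma_j\otimes n_j\otimes b_j\in\Mscr_\Delta(N),\qquad a_j,b_j\in D_\Delta\setminus\{0\},
\]
satisfy $\sum a_jn_jb_j=0$. We show $z=0$ by induction on the \emph{weight} of this expression, which is the ordinal
\[
\bigoplus_j\omega^{\hgt a_j\oplus\hgt b_j}.
\]
Here $\oplus$ is the natural sum. The weight drops if a term is deleted, or is replaced by finitely many terms with smaller exponent.

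We begin with some normalizations which preserve the weight. By \eqref{eqmove} we may assume $1\in\supp a_j$ for all $j$. After multiplying $z$ on the right by some $u_g$ we may also assume $1\in\supp b_1$. Let $C$ be the smallest convex subgroup of $\Delta$ containing the supports of all $a_j$ and $b_j$. By Lemma \ref{lemrestrict} these elements lie in $D_C$, and hence in $D_{\Delta'}$ for a finitely generated $\Delta'\subset C$. It suffices to prove that our expression vanishes in $\Mscr_{\Delta'}(N)$. So we may assume that $\Delta$ is finitely generated and that no proper convex subgroup of $\Delta$ contains all the supports.

If $\Delta=1$ there is nothing to prove. Otherwise let $\Delta_0$ be its largest proper convex subgroup and put $\Lambda=\Delta/\Delta_0$. Consider the $\Lambda$-graded ring
\[
R=\bigoplus_{\gamma\in\Lambda}R_\gamma\subset D_\Delta,\qquad R_{\Delta_0g}=D_{\Delta_0}u_g.
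\]
It is a crossed product of a division ring with a free abelian group of finite rank. Hence it is a noetherian domain whose Ore ring of fractions is $D_\Delta$. Put
\[
P=(R\otimes_KR^{\op})\otimes_{K\Delta}N.
\]
This is a $\Lambda$-graded $R$-bimodule with $N$ in degree zero, and
\[
\Mscr_\Delta(N)=D_\Delta\otimes_RP\otimes_RD_\Delta.
\]
Let $\tilde R$ and $\tilde P$ consist of the formal sums of homogeneous elements over well-ordered subsets of $\Lambda$. Then $\tilde P$ is an $\tilde R$-bimodule, and $D_\Delta\subset\tilde R$ by Lemma \ref{lemrestrict}.

We claim that $\Mscr_\Delta(N)\to\tilde P$ is injective. The non-zero homogeneous elements of $R$ are units, so $P$ has a homogeneous basis as a right $R$-module. The coordinate functions extend to $\tilde P$, which shows that $P\otimes_RD_\Delta\to\tilde P$ is injective. Now apply the exact functor $D_\Delta\otimes_R-$. It does not change the left $D_\Delta$-module $\tilde P$, and the claim follows.

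The component of degree $\gamma$ of the image of $z$ in $\tilde P$ is the finite sum
\[
z_\gamma=\sum_j\sum_{\alpha+\beta=\gamma}a_j|_\alpha\otimes n_j\otimes b_j|_\beta,
\]
where we omit the terms in which $a_j|_\alpha$ or $b_j|_\beta$ vanishes. Its image in $\hat N$ is the part of $\sum a_jn_jb_j$ supported on $\gamma$, so it is zero. Choose $g\in\gamma$. By \eqref{eqmove} we may rewrite $z_\gamma u_g^{-1}$ as an expression of the same weight with all outer factors in $D_{\Delta_0}$. If this weight is smaller than that of $z$, then by induction the expression vanishes in $\Mscr_{\Delta_0}(N)$. In that case all $z_\gamma$ vanish and we are done.

It remains to compare the weights. A coset of $\Delta_0$ in $\Delta$ is the intersection of $\Delta$ with a ball. So by \eqref{eqheight}, a term of $z$ in which $a_j$ or $b_j$ is inhomogeneous contributes only terms of smaller exponent to $z_\gamma$. Every other term is either kept or deleted. Thus the weight drops if some $a_j$ or $b_j$ is inhomogeneous. If they are all homogeneous, then our normalizations say that the first term has degree zero and that some other term has non-zero degree. Hence at least one term is deleted, and again the weight drops.
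\end{proof}

The lemma shows that $\Mscr$ preserves injections. Being a left adjoint, it is therefore exact. The lemma also shows that $\Mscr(K)=D$. So if $F\to K$ is a free resolution over $K\Gamma$, then $\Mscr(F)\to D$ is a free resolution over $D^e$. We obtain isomorphisms
\begin{equation}\label{eqHH}
\HH_i(D,M)\cong H_i(\Gamma,M),\qquad\HH^i(D,M)\cong H^i(\Gamma,M),
\end{equation}
which are natural in the bimodule $M$. Here Hochschild (co)homology is taken over $K$.

We record two more facts. The coefficient of $u_1$ defines a $\Gamma$-equivariant map $\hat N\to N$. Hence $N$ is a natural direct summand of the $K\Gamma$-module $\Mscr(N)$. Furthermore $N\otimes_KD\to\hat N$ is injective, so
\begin{equation}\label{eqdim}
\dim_KN\le\dim\Mscr(N)_D.
\end{equation}

\section{Homological invariants}\label{secinvariants}
\begin{lemma}\label{lemfinite}
Assume that $D$ has two charts over $K$, with groups $\Gamma$ and $\Pi$. Then $\cd_\QQ\Gamma=\cd_\QQ\Pi$. If $\Pi$ is of type $\mathrm{FP}_\infty$ over $\QQ$ then so is $\Gamma$.
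\end{lemma}
\begin{proof}
Let $N$ be a $\QQ\Gamma$-module. It is a natural direct summand of $K\otimes_\QQ N$, and hence of the bimodule $M=\Mscr(K\otimes_\QQ N)$. So $H^i(\Gamma,N)$ is a natural direct summand of
\[
H^i(\Gamma,M)\cong\HH^i(D,M)\cong H^i(\Pi,M).
\]
This gives $\cd_\QQ\Gamma\le\cd_\QQ\Pi$, and equality follows by symmetry. A group is of type $\mathrm{FP}_\infty$ over $\QQ$ if and only if its cohomology commutes with direct limits of rational modules \cite[Theorem 1.3]{Bieri}. Since $N\mapsto M$ commutes with direct limits, the second statement follows as well.
\end{proof}

We can now prove Theorem \ref{thinv}. By Lemma \ref{lemorder} the group $G$ is orderable. So $D=\Dscr(G)=\Dscr(H)$ has charts over $k$ with groups $G$ and $H$, and Lemma \ref{lemfinite} gives $\cd_\QQ G=\cd_\QQ H$.

Since $\Dscr(G)$ is a division subring of the algebra of affiliated operators, we have $b_i^{(2)}(G)=\dim_{\Dscr(G)}\Tor_i^{kG}(\Dscr(G),k)$ (see \cite[Chapters 8 and 10]{Lueck}). Put $E_G=\Dscr(G\times G^{\op})$. This is a division ring equipped with a homomorphism $D^e\to E_G$. The elements $(g,g^{-1})$ generate a copy of $\Dscr(G)$ in $E_G$. Using the resolution $\Mscr(F)$ we find
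\begin{equation}\label{eqbetti}
\dim_{E_G}\Tor_i^{D^e}(E_G,D)=\dim_{E_G}\Tor_i^{kG}(E_G,k)=b_i^{(2)}(G).
\end{equation}

Let $X,X',Y$ be orderable groups. Ordering $X\times Y$ lexicographically with $X$ convex, we see that $\Dscr(X\times Y)$ is the division subring of $\Dscr(X)((Y))$ generated by $\Dscr(X)$ and $Y$. So any $k$-isomorphism $\Dscr(X)\cong\Dscr(X')$ extends to an isomorphism $\Dscr(X\times Y)\cong\Dscr(X'\times Y)$ which is the identity on $\Dscr(Y)$. Applying this to each factor in turn gives isomorphisms
\[
E_G\cong\Dscr(H\times G^{\op})\cong E_H
\]
compatible with the maps from $D^e$. By \eqref{eqbetti} this completes the proof of Theorem \ref{thinv}.

To deduce Theorem \ref{thfree}, let $H$ be the free group of rank $r$. It is orderable, so $G$ is torsion free and $\cd_\QQ G\le1$. Such a group is free \cite{Swan,Dunwoody}. Its rank is $r$, because a countable free group is determined by its $\ell^2$-Betti numbers.

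\section{Residues}\label{secresidues}
Given a chart with group $\Gamma$, let $\tau:\hat A\to K$ be the coefficient of $u_1$. The maps $K\subset D$ and $\tau:D\to K$ are $\Gamma$-equivariant. By \eqref{eqHH} they induce maps
\[
H_i(\Gamma,K)\xrightarrow{\iota_\Gamma}\HH_i(D,D)\xrightarrow{\rho_\Gamma}H_i(\Gamma,K)
\]
with $\rho_\Gamma\iota_\Gamma=\id$. For $D=K(x)$ and $i=1$, the first sends a generator to $dx/x$ and the second is the residue at $x=0$.

Assume that $D$ has a second chart over $K$, with group $\Pi$ and basis $(u'_p)_{p\in\Pi}$. Expanding $u'_p$ in the first chart we obtain a group homomorphism
\begin{equation}\label{eqphi}
\phi:\Pi\to\Gamma,\qquad\phi(p)=v(u'_p).
\end{equation}
The next lemma generalizes the fact that the residue of $df/f$ is the order of vanishing of $f$.

\begin{lemma}\label{lemresidue}
The map $\rho_\Gamma\iota_\Pi:H_i(\Pi,K)\to H_i(\Gamma,K)$ is equal to $\phi_*$.
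\end{lemma}
\begin{proof}
Let $F$ and $F'$ be free resolutions of $K$ over $K\Gamma$ and $K\Pi$. Write $F_\Gamma$ and $F'_\Pi$ for their coinvariants. Let $\Pi$ act on bimodules by conjugation with the $u'_p$. Consider the chain map
\[
\tr:\hat F\to F_\Gamma,\qquad\sum f_gu_g\mapsto[f_1].
\]
We have $u_gu_{g^{-1}}=u_{g^{-1}}u_g$, as this product is a scalar. Hence $\tr(xy)=\tr(yx)$ for $x\in\hat A$ and $y\in\hat F$. In particular $\tr$ is $\Pi$-invariant, and $\tr(afb)=\tau(ba)[f]$ for $f\in F$. The last formula says that $\rho_\Gamma$ is induced by the restriction of $\tr$ to $\Mscr(F)$.

By adjunction, a comparison map between the two bimodule resolutions of $D$ is the same as a $\Pi$-equivariant chain map $\alpha:F'\to\Mscr(F)\subset\hat F$ lifting $K\subset D$. Thus $\rho_\Gamma\iota_\Pi$ is induced by $\tr\circ\alpha:F'_\Pi\to F_\Gamma$.

Let $\hat F_{\ge1}$ be the subcomplex of series supported in $\Gamma_{\ge1}$. It is a resolution of $\hat A_{\ge1}$, just as $\hat F$ is a resolution of $\hat A$. If $x\in\hat A^\times$ and $y\in\hat F_{\ge1}$, then $xyx^{-1}$ lies in $\hat F_{\ge1}$ and its coefficient of $u_1$ is $v(x)y_1$. So $\hat F_{\ge1}$ is $\Pi$-stable, and the coefficient of $u_1$ defines a chain map $c:\hat F_{\ge1}\to F$ which is equivariant with respect to $\phi$.

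Choose a $\Pi$-equivariant chain map $\beta:F'\to\hat F_{\ge1}$ lifting $K\subset\hat A_{\ge1}$. As maps to $\hat F$, both $\alpha$ and $\beta$ lift $K\subset\hat A$, so they are equivariantly homotopic. Hence $\tr\circ\alpha$ and $\tr\circ\beta$ agree on homology. Finally $c\beta:F'\to F$ is $\phi$-equivariant and lifts the identity of $K$. Therefore $\tr\circ\beta$ induces $\phi_*$.
\end{proof}

\section{Showing that $\phi$ is an isomorphism}\label{secduality}
In this section $D$ has two \emph{reduced} charts over $K$, with groups $\Gamma$ and $\Pi$. We assume that $\Pi$ is a Hopfian Poincar\'e duality group of dimension $n$, with orientation character $w:\Pi\to\{\pm1\}$. Our goal is to show that the map \eqref{eqphi} is bijective, after changing the second chart by an inner automorphism of $D$.

We use the following standard facts \cite[Chapter VIII]{Brown}. The group $\Pi$ is of type $\mathrm{FP}$ and has dimension $n$. There is a natural isomorphism $H_n(\Pi,M)\cong\Hom_{\ZZ\Pi}(\ZZ_w,M)$. The subgroup $\Pi^+=\ker w$ is an orientable Poincar\'e duality group of dimension $n$.

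A character $\chi:\Gamma\to K^\times$ defines a one-dimensional module $K_\chi$ and an automorphism $\sigma_\chi:\sum a_gu_g\mapsto\sum\chi(g)a_gu_g$ of $\hat A$. This automorphism preserves $A$ and hence $D$. By Lemma \ref{leminjective} we have $\Mscr(K_\chi)=eD$, where $ae=e\sigma_\chi(a)$ for $a\in D$. In the same way $w$ defines an automorphism $\sigma_w$ of $D$ through the second chart.

\begin{lemma}\label{lemdual}
There is a character $\chi:\Gamma\to\QQ^\times$ such that
\begin{equation}\label{eqtop}
H_n(\Gamma,N)\cong\Hom_{K\Gamma}(K_\chi,N)
\end{equation}
for all $K\Gamma$-modules $N$. Moreover there is an $x\in D^\times$ such that $\sigma_w(a)=x^{-1}\sigma_\chi(a)x$ for all $a\in D$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemfinite}, the right $\QQ\Gamma$-module $\QQ$ has a resolution $P$ of length at most $n$ by finitely generated projectives. Dualize it and put $C=\coker(P_{n-1}^*\to P_n^*)$. Then $H_n(\Gamma,N)\cong\Hom_{\QQ\Gamma}(C,N)$.

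Let $\Mscr'$ be the functor attached to the second chart. By \eqref{eqHH} and adjunction, the functor $\HH_n(D,-)$ is represented both by $\Mscr(K\otimes_\QQ C)$ and by $\Mscr'(K_w)$. So these bimodules are isomorphic. The second has dimension one over $D$, and therefore $\dim_\QQ C=1$ by \eqref{eqdim}. Let $\chi$ be the character of $C$. The isomorphism sends the generator of $\Mscr'(K_w)$ to $ex$ for some $x\ne0$. Comparing the left actions gives $\sigma_\chi(a)x=x\sigma_w(a)$.
\end{proof}

\begin{lemma}\label{lemorient}
We have $\chi^2=1$. After changing the second chart by an inner automorphism we have $\sigma_w=\sigma_\chi$.
\end{lemma}
\begin{proof}
Put $y=\sigma_\chi(x)x$. From $\sigma_w^2=\id$ we get $ya=\sigma_\chi^2(a)y$ for all $a$. Taking $a=u_g$ gives $u_gyu_g^{-1}=\chi(g)^{-2}y$. By Lemma \ref{lemreduced} it follows that $y\in K$ and $\chi^2=1$.

Now $v(x)^2=v(y)=1$, so $v(x)=1$. After scaling, the leading term of $x$ is $1$, and then $y=1$. The element $z=1+x$ is non-zero and $\sigma_\chi(z)=zx^{-1}$. Hence
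\[
\sigma_\chi(zaz^{-1})=zx^{-1}\sigma_\chi(a)xz^{-1}=z\sigma_w(a)z^{-1}.
\]
So it suffices to conjugate the second chart by $z$.
\end{proof}

From now on we assume $\sigma_w=\sigma_\chi$. Let $\phi:\Pi\to\Gamma$ be as in \eqref{eqphi}, and define $\psi:\Gamma\to\Pi$ by exchanging the charts. The identity $\sigma_\chi(u'_p)=w(p)u'_p$ shows that $\chi\phi=w$. Likewise $w\psi=\chi$.

Let $D^+$ be the fixed ring of $\sigma_\chi$ and put $\Gamma^+=\ker\chi$. We have $D^+=D_{\Gamma^+}$. Indeed if $\chi(g)=-1$ then $D_{\Gamma^+}\oplus D_{\Gamma^+}u_g$ is a domain of finite dimension over $D_{\Gamma^+}$, so it is a division ring and equals $D$. The same argument applies to the second chart. Thus $D^+$ has charts with groups $\Gamma^+$ and $\Pi^+$.

By \eqref{eqHH}, Poincar\'e duality and Lemma \ref{lemreduced},
\[
\HH_n(D^+,D^+)\cong H_n(\Pi^+,D^+)\cong H^0(\Pi^+,D^+)=K.
\]
The space $H_n(\Pi^+,K)$ is one-dimensional. So is $H_n(\Gamma^+,K)\cong H_n(\Gamma,K[\Gamma/\Gamma^+])$, by \eqref{eqtop}. Hence in degree $n$ the injections $\iota_{\Gamma^+}$ and $\iota_{\Pi^+}$ are bijective, with inverses $\rho_{\Gamma^+}$ and $\rho_{\Pi^+}$. Lemma \ref{lemresidue} now gives
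\[
\psi_*\phi_*=\rho_{\Pi^+}\iota_{\Gamma^+}\rho_{\Gamma^+}\iota_{\Pi^+}=\id\qquad\text{on }H_n(\Pi^+,K).
\]
As $K$ has characteristic zero, $\psi\phi$ is also the identity on $H_n(\Pi^+,\ZZ)=\ZZ$.

By Shapiro's lemma and duality, the $n$-th homology of a subgroup of index $m$ in $\Pi^+$ has image $m\ZZ$ in $H_n(\Pi^+,\ZZ)$ if $m$ is finite, and has image zero otherwise. Therefore $\psi\phi(\Pi^+)=\Pi^+$. Since $\psi\phi$ preserves $w$, it is a surjective endomorphism of $\Pi$. As $\Pi$ is Hopfian, it is an automorphism. So $\phi$ is injective and
\[
\Gamma=\ker\psi\rtimes\phi(\Pi).
\]

Finally we apply \eqref{eqtop} to the permutation module $N=K[\Gamma/\phi(\Pi^+)]$. Since $H_n(\Gamma,N)\cong H_n(\Pi^+,K)\ne0$, this module contains a $\Gamma$-stable line. The support of that line is a finite stable set, so $\phi(\Pi^+)$ has finite index in $\Gamma$. Hence $\ker\psi$ is finite, and it is trivial because $\Gamma$ is torsion free. Thus $\phi$ is an isomorphism.

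\section{Central extensions}\label{seccentral}
We now complete the proof of Theorem \ref{thpd}. By Lemma \ref{lemorder} the group $G$ is orderable. Identify $\Dscr(G)$ and $\Dscr(H)$ with a single ring $D$, and put
\[
Y=Z(G),\qquad Z=Z(H),\qquad\Gamma=G/Y,\qquad\Pi=H/Z.
\]
By Lemma \ref{lemcenter} the center $K$ of $D$ is the fraction field of both $kY$ and $kZ$, and $D$ has reduced charts over $K$ with groups $\Gamma$ and $\Pi$. By \S\ref{secduality} we may assume, after conjugating $H$, that $\phi:\Pi\to\Gamma$ is an isomorphism. We use it to identify these two groups.

The field $K$ is finitely generated over $k$, so it is generated by a finitely generated subgroup $Y'$ of $Y$. Looking at supports in $k((Y))$ we see that $Y'=Y$. Hence $Y$ and $Z$ are both free abelian of rank $r$, where $r$ is the transcendence degree of $K$. If $r=0$ we are done. Otherwise let $e_G\in H^2(\Pi,Y)$ and $e_H\in H^2(\Pi,Z)$ be the classes of the central extensions $G$ and $H$. It suffices to find an isomorphism $Z\to Y$ which carries $e_H$ to $e_G$.

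Taking leading terms in the first chart defines a homomorphism $K^\times H\to K^\times G$. It is the identity on $K^\times$ and induces $\phi$ on the quotients. So $e_G$ and $e_H$ have the same image in $H^2(\Pi,K^\times)$. Orders on $Y$ and $Z$ define valuations $v_Y:K^\times\to Y$ and $v_Z:K^\times\to Z$, which are retractions onto these subgroups. It follows that $f=v_Y|_Z$ carries $e_H$ to $e_G$, and that $v_Z|_Y$ carries $e_G$ to $e_H$.

After choosing bases of $Y$ and $Z$, we may therefore regard $e_G$ and $e_H$ as two generating $r$-tuples of the same subgroup $E$ of $H^2(\Pi,\ZZ)$. There are two cases.

Assume first that $E$ can be generated by fewer than $r$ elements. Then $\mathrm{GL}_r(\ZZ)$ acts transitively on the generating $r$-tuples of $E$ \cite{Oancea}, and this provides the required isomorphism.

In the remaining case there is a prime $p$ such that $E/pE$ has dimension $r$. Both tuples give bases of $E/pE$, so $f$ is invertible modulo $p$, and in particular it is injective. Thus $v_Y$ takes different values on different elements of $Z$. So its value on a non-zero element of $kZ$ is its value on one of the monomials which occur. Hence
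\[
Y=v_Y(K^\times)=f(Z),
\]
and $f$ itself is the required isomorphism. (A closely related determinant invariant for diagonalizable group actions is due to Reichstein and Youssin \cite{RY}.) This proves Theorem \ref{thpd}.

For Corollary \ref{corexamples}, note that an orderable polycyclic group has finitely generated center. The quotient by the center is polycyclic and orderable, hence torsion free, and so it is a residually finite Poincar\'e duality group. The group of a closed hyperbolic manifold of dimension at least two is a residually finite Poincar\'e duality group with trivial center. These properties pass to finite direct products, so Theorem \ref{thpd} applies.

\section{Relation with Cremona transformations}\label{seccremona}
We end by showing how a birational transformation of the plane identifies the division rings of different groups once orderability is dropped.

Let $\Sigma$ be either $\ZZ$ or the fundamental group of a closed orientable surface of genus at least two. Fix a surjection $\epsilon:\Sigma\to\{\pm1\}$. Let $H$ and $G$ be the semidirect products $\ZZ^2\rtimes\Sigma$ in which $s\in\Sigma$ acts respectively by
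\[
\begin{pmatrix}\epsilon(s)&0\\0&\epsilon(s)\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\epsilon(s)&0\\0&1\end{pmatrix}.
\]
Both are locally indicable. They are not isomorphic, since their first Betti numbers differ by one.

The division rings $\Dscr(H)$ and $\Dscr(G)$ are generated by the skew group rings $k(x,y)*\Sigma$ and $k(x,y')*\Sigma$. Here $\Sigma$ acts through $\epsilon$ by the involutions
\[
(x,y)\mapsto(x^{-1},y^{-1})\qquad\text{and}\qquad(x,y')\mapsto(x^{-1},y').
\]
Both embeddings are Hughes-free, as one sees by applying the Hughes-freeness of $kH\subset\Dscr(H)$ and $kG\subset\Dscr(G)$ to subgroups containing $\ZZ^2$. The substitution
\[
y'=\frac{(1+x)(1-y)}{(1-x)(1+y)}
\]
is birational and intertwines the two involutions. So the skew group rings are isomorphic, and Hughes' theorem gives $\Dscr(H)\cong\Dscr(G)$.

For $\Sigma=\ZZ$ both groups are polycyclic. If $\Sigma$ is a surface group then $H$ is a residually finite Poincar\'e duality group of dimension four with trivial center, and its subgroup $\ZZ^2\times\ker\epsilon$ of index two is orderable. So this $H$ satisfies every hypothesis of Theorem \ref{thpd} except orderability, and it is not determined by its division ring.

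\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{Bieri} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematics Notes, London, 1981.

\bibitem{BMR} R.~Botto Mura and A.~Rhemtulla, \emph{Orderable groups}, Marcel Dekker, New York, 1977.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Springer, New York, 1982.

\bibitem{Burghelea} D.~Burghelea, \emph{The cyclic homology of the group rings}, Comment. Math. Helv. \textbf{60} (1985), 354--365.

\bibitem{CS} A.~Connes and D.~Shlyakhtenko, \emph{$L^2$-homology for von Neumann algebras}, J. Reine Angew. Math. \textbf{586} (2005), 125--168.

\bibitem{DHS} W.~Dicks, D.~Herbera and J.~S\'anchez, \emph{On a theorem of Ian Hughes about division rings of fractions}, Comm. Algebra \textbf{32} (2004), 1127--1149.

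\bibitem{DK} G.~Duchamp and D.~Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum \textbf{45} (1992), 385--394.

\bibitem{Dunwoody} M.~J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem{FSSS} D.~R. Farkas, A.~H. Schofield, R.~L. Snider and J.~T. Stafford, \emph{The isomorphism question for division rings of group rings}, Proc. Amer. Math. Soc. \textbf{85} (1982), 327--330.

\bibitem{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Hughes} I.~Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. \textbf{23} (1970), 181--188.

\bibitem{JL} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. \textbf{376} (2020), 1741--1793.

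\bibitem{LT} N.~Lauritzen and J.~F. Thomsen, \emph{Bimodule duality and Artin's problem for skew field extensions}, arXiv:2610.15469.

\bibitem{Lewin} J.~Lewin, \emph{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. \textbf{192} (1974), 339--346.

\bibitem{Linnell} P.~A. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem{Lueck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, Berlin, 2002.

\bibitem{Neumann} B.~H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. \textbf{66} (1949), 202--252.

\bibitem{Oancea} D.~Oancea, \emph{A note on Nielsen equivalence in finitely generated abelian groups}, Bull. Aust. Math. Soc. \textbf{84} (2011), 127--136.

\bibitem{RY} Z.~Reichstein and B.~Youssin, \emph{A birational invariant for algebraic group actions}, Pacific J. Math. \textbf{204} (2002), 223--246.

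\bibitem{RW} D.~Rolfsen and B.~Wiest, \emph{Free group automorphisms, invariant orderings and topological applications}, Algebr. Geom. Topol. \textbf{1} (2001), 311--320.

\bibitem{Schofield} A.~H. Schofield, \emph{Representations of rings over skew fields}, Cambridge University Press, Cambridge, 1985.

\bibitem{Stafford} J.~T. Stafford, \emph{Dimensions of division rings}, Israel J. Math. \textbf{45} (1983), 33--40.

\bibitem{Swan} R.~G. Swan, \emph{Groups of cohomological dimension one}, J. Algebra \textbf{12} (1969), 585--610.

\bibitem{YZ} A.~Yekutieli and J.~J. Zhang, \emph{Homological transcendence degree}, Proc. London Math. Soc. (3) \textbf{93} (2006), 105--137.

\end{thebibliography}
\end{document}
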